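# Stationary Regimes and Coupling in Multi-Server Queues with Ergodic Input

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all stationary regimes of the stable $G/G/s$ FCFS queue whose input is only assumed to be stationary and ergodic. The ergodic regimes are indexed by a convex polytope, taken modulo a finite group, whose dimension is less than the traffic load $\rho$. From every initial state the workload approaches one of them.

We disprove Foss's conjecture that the initially empty queue always converges in total variation. The conjecture holds for $\rho\le1$ and fails at every stable load $\rho>1$. For $\rho>2$ it fails even with deterministic arrivals and service times driven by a finite Markov chain.

We then show that non-uniqueness and failure of coupling both require a rigid input. The regime is unique, and is reached in finite time from every initial state, unless each interarrival time is a function of the rest of the input and the service times with the same property carry a load of at least one. No mixing condition is needed.

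*Keywords:* FCFS multi-server queue; stationary ergodic input; Loynes scheme; uniqueness; coupling; total variation; entropy.

## 1. Introduction and main results.

The object of this paper is a queue with $s$ identical servers that takes its customers in order of arrival (FCFS). Customer $n\in\mathbb Z$ has service time $\sigma_n\ge0$, and the next customer arrives $\tau_n\ge0$ time units later. The *input* $\xi_n=(\sigma_n,\tau_n)$ is stationary and ergodic. The means $a=\mathbb E\tau_0$ and $b=\mathbb E\sigma_0$ are positive and finite, and the queue is *stable*: $\rho:=b/a<s$. No independence is assumed.

The workloads seen by customer $n$, listed in increasing order, form a vector $w_n$ in $\mathbb S=\{w:0\le w_1\le\dots\le w_s\}$. Its first coordinate is the waiting time. These vectors obey the Kiefer–Wolfowitz recursion [11]
$$
w_{n+1}=\varphi_nw_n:=R\big(y_n(w_n)^+\big),\qquad y_n(w):=w+\sigma_ne_1-\tau_n\mathbf 1. \tag{1}
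$$
Here $R$ sorts the coordinates, $e_i$ is the $i$th unit vector, and $\mathbf 1=(1,\dots,1)$. Put $\varphi_{m,n}=\varphi_{n-1}\circ\dots\circ\varphi_m$.

A solution of (1) is a *trajectory*. Two trajectories *couple* if they coincide from some time on. A *stationary regime* is the law of a stationary sequence $(\xi_n,w_n)_{n\in\mathbb Z}$ in which $\xi$ is the given input and $w$ is a trajectory; $w$ need not be a function of $\xi$. Every regime is a mixture of ergodic ones.

For one server, Loynes [14] showed that there is a single regime and that all trajectories couple with it. For the $GI/GI/s$ queue there is again a single regime, with convergence in total variation. Foss and Korshunov [7] start from this fact and study the tail of the stationary waiting time, which they show to be governed by $s-k$ servers, where $k=[\rho]$.

For $s\ge2$ and dependent input, this starting point is itself in question. The monotone limit
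$$
W_n=\lim_{m\to-\infty}\varphi_{m,n}0 \tag{2}
$$
is finite and gives the minimal regime, but other regimes may exist [14]. There is also a maximal regime [3, 4], and some relations between regimes were found in [5]. Uniqueness and coupling have been proved under independence assumptions, or when renovating events are available; see [2–5] and [1, Chapter 2].

The first problem on Foss's list [6], placed before the moment and tail problems treated in [7], is the following conjecture: *for every stable stationary ergodic input,*
$$
\sup_A\big|\mathbb P\{\varphi_{0,n}0\in A\}-\mathbb P\{W_0\in A\}\big|\to0\quad\text{as }n\to\infty. \tag{3}
$$
Foss records several unsuccessful attempts at a proof, among them [15].

We determine the set of all regimes, settle the conjecture, and give a general condition for uniqueness and coupling. Call a two-sided trajectory *proper* if $\liminf_{n\to-\infty}|w_n|<\infty$. By the recurrence theorem, the trajectory of any regime is a.s. proper.

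**Theorem 1.** *There exist a non-random integer $r$ with $0\le r<\rho$, a non-random polytope*
$$
\Pi=\{c\in\mathbb R^r:\ 0\le c_i\le\lambda_i,\ c_i-c_j\le\lambda_{ij}\text{ for all }i,j\},\qquad\lambda_i>0,\ \lambda_{ij}\ge0, \tag{4}
$$
*a non-random group $G$ of coordinate permutations preserving $\Pi$, and, for each $n$, distinct indices $j_n(1),\dots,j_n(r)$ determined by the input, such that the vectors*
$$
W_n^c=W_n+\sum_{i=1}^rc_ie_{j_n(i)}
$$
*have the following properties.*

*(i) Almost surely, the proper trajectories are exactly the $W^c$, $c\in\Pi$.*

*(ii) If $\gamma$ is uniform on $G$ and independent of the input, then $(\xi,W^{\gamma c})$ is an ergodic regime. This gives a bijection between the set of orbits $\Pi/G$ and the set of ergodic regimes.*

*(iii) Almost surely, for every $w\in\mathbb S$ there is $c\in\Pi$ such that $\varphi_{0,n}w-W_n^c\to0$.*

*Conversely, for $r\ge1$, every polytope (4) with non-empty interior, together with any group of coordinate permutations preserving it, arises in a stable queue with $r+1$ servers.*

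Thus all regimes can use the same assignment of customers to servers. They differ only by constant amounts of extra work at $r$ servers that are never idle. There is either one ergodic regime ($r=0$) or a continuum of them. Waiting times in different regimes differ by at most $\max\lambda_i$, so the existence of moments does not depend on the regime. Theorem 1 is proved in Section 4.

The conjecture is false, even when the regime is unique and the input mixes exponentially fast; see Section 5.

**Theorem 2.** *For all $s\ge2$ and $\rho\in(1,s)$ there is an input with load $\rho$ such that:*

*(i) $\tau_n\equiv1$, and $\sigma_n$ is a bounded positive function of a uniformly ergodic countable Markov chain;*

*(ii) the stationary regime is unique;*

*(iii) the supremum in (3) equals $1$ for every $n$.*

*If $\rho>2$, the chain can be taken finite, irreducible and aperiodic.*

What survives of the conjecture depends, as in [7], on the integer part of $\rho$. At least $s-[\rho]$ coordinates always reach their limits in finite time; see Section 3.

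**Theorem 3.** *There is a non-random integer $r^-<\rho$ such that, a.s., exactly $s-r^-$ coordinates in (2) attain their limits for finite $m$. The initially empty queue couples with $W$ with probability one if $r^-=0$, and with probability zero otherwise. If the input takes countably many values, then (3) holds if and only if $r^-=0$.*

The last main result says that a very small amount of randomness restores the classical picture. Let $\nu_n$ be the conditional law of $\sigma_n$ given all the other components of the input, past and future. Call customer $n$ *rigid* if $\nu_n$ is a point mass, and define the *rigid load*
$$
\rho_0=\mathbb E\{\sigma_0;\ \text{customer }0\text{ is rigid}\}/a.
$$

**Theorem 4.** *Assume at least one of the following:*

*(a) $\tau_0$ is not a.s. equal to a measurable function of the other components of the input;*

*(b) $\rho_0<1$;*

*(c) $\rho\le1$.*

*Then the stationary regime is unique and, a.s., every trajectory couples with $W$. In particular, the workload vector converges in total variation from every initial state.*

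Condition (a) holds, for example, if the interarrival times are independent and non-degenerate given the service times and an arbitrary stationary environment. Condition (b) holds under the same assumption with the roles of $\sigma$ and $\tau$ exchanged. The bounds in (b) and (c) are sharp. The proof, in Section 7, rests on an entropy argument given in Section 6. In Section 8 we extend part (a) to all stable $(\min,\max,+)$ recursions.

## 2. Auxiliary results.

The maps $\varphi_n$ are monotone for the coordinatewise order. They are non-expansive in the Euclidean norm $|\cdot|$ and in the maximum norm $\|\cdot\|$, because the positive part and $R$ are.

We often use the fact that a non-increasing stationary sequence is a.s. constant in time. If it is a stationary function of the input, then it is also non-random. Note too that
$$
\|\varphi_{0,n}0-W_n\|\to0\quad\text{a.s.}, \tag{5}
$$
since this distance is non-increasing and, by (2), tends to zero in probability.

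Write $\mathbf 1_B=\sum_{i\in B}e_i$ and $\Delta(u,z)=\sum_i(u_i-z_i)^+$.

**Lemma 1.** *(i) For all $u,z\in\mathbb R^s$, $\Delta(R(u^+),R(z^+))\le\Delta(u,z)$.*

*(ii) Let $u,z\in\mathbb S$ and $\varepsilon>0$. Suppose that $(u-z)^+=\varepsilon\mathbf 1_Z$ and $(\varphi_nu-\varphi_nz)^+=\varepsilon\mathbf 1_{Z'}$, with $|Z'|=|Z|$. Then $y_n(z)_i\ge0$ for $i\in Z$, and*
$$
\sum_{i\in Z'}(\varphi_nz)_i=\sum_{i\in Z}z_i+\sigma_n1\{1\in Z\}-|Z|\tau_n. \tag{6}
$$
*The same conclusions hold with $u$ in place of $z$.*

*Proof.* Put $f_{u,z}(t)=\#\{i:z_i\le t<u_i\}$, so that $\int f_{u,z}=\Delta(u,z)$. We have
$$
f_{u,z}(t)\ge\big(\#\{i:u_i>t\}-\#\{i:z_i>t\}\big)^+,
$$
with equality if both vectors are sorted. Hence $f_{R(u^+),R(z^+)}(t)\le f_{u,z}(t)1\{t\ge0\}$, which gives (i).

For (ii), apply this inequality to $y_n(u)$ and $y_n(z)$. The functions $f_{\varphi_nu,\varphi_nz}$ and $f_{y_n(u),y_n(z)}$ have equal integrals, so they coincide a.e. The second therefore vanishes for $t<0$. Integrating both against $t\,dt$ gives (6). The statement for $u$ follows because $u=z+\varepsilon$ on $Z$ and $\varphi_nu=\varphi_nz+\varepsilon$ on $Z'$. ∎

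Let $K_n$ be the set of values at time $n$ of the proper trajectories.

**Lemma 2.** *The $K_n$ form a stationary sequence of random compact sets, $\varphi_nK_n=K_{n+1}$, and $W_n$ is the least element of $K_n$. Almost surely, $\operatorname{dist}(\varphi_{0,n}w,K_n)\to0$ for every $w\in\mathbb S$.*

*Proof.* Following [11], consider $g(w)=\sum_i(w_s-w_i)$ and $v(w)=\sum_iw_i$. Then
$$
g(\varphi_nw)\le\max\{g(w)-\sigma_n,\ (s-1)\sigma_n\},\qquad
v(\varphi_nw)\le\max\{v(w)+\sigma_n-s\tau_n,\ s\,g(\varphi_nw)\}. \tag{7}
$$
For the first bound, distinguish whether or not $w_1+\sigma_n\le w_s$. For the second, distinguish whether or not $y_n(w)\ge0$.

The corresponding recursions with equality have the stationary solutions
$$
\bar g_n=\sup_{j<n}\Big((s-1)\sigma_j-\sum_{j<i<n}\sigma_i\Big),\qquad
\bar v_n=\sup_{j\le n}\Big(s\bar g_j+\sum_{j\le i<n}(\sigma_i-s\tau_i)\Big).
$$
Fix $\varepsilon\in(0,b)$. By the ergodic theorem there is a finite random $C$ such that, for $j<n\le0$, the first bracket is at most $C+\varepsilon|j|-b(n-j)\le C+\varepsilon|n|$. So $\bar g_n=o(|n|)$ as $n\to-\infty$. Since $b<sa$, it follows that $\bar v_n$ is finite.

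The compact sets $D_n=\{w\in\mathbb S:g(w)\le\bar g_n,\ v(w)\le\bar v_n\}$ contain $0$ and satisfy $\varphi_nD_n\subset D_{n+1}$. Iterate (7), first for $g$ and then for $v$. This shows that every trajectory eventually enters $D_n$, and that a proper trajectory lies in $D_n$ for all $n$. Conversely, a two-sided trajectory that lies in all the $D_n$ is proper. Therefore
$$
K_n=\bigcap_{m\le n}\varphi_{m,n}D_m,
$$
a decreasing intersection of compact sets. The trajectory $W$ lies in all the $D_n$ and is below every two-sided trajectory.

Finally, $\delta_{m,n}=\max_{w\in D_m}\operatorname{dist}(\varphi_{m,n}w,K_n)$ is non-increasing in $n$. It has the same law as $\delta_{m-n,0}$, which tends to zero. So $\delta_{m,n}\to0$ a.s. as $n\to\infty$, for every $m$. ∎

## 3. Small perturbations, proof of Theorem 3.

Fix a sign, $+$ or $-$. Say that $B\subset\{1,\dots,s\}$ *fits* $x\in\mathbb S$ if $x\pm\varepsilon\mathbf 1_B\in\mathbb S$ for small $\varepsilon>0$. In that case
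$$
\varphi_n(x\pm\varepsilon\mathbf 1_B)=\varphi_nx\pm\varepsilon\mathbf 1_{B'}\quad\text{for all small }\varepsilon>0, \tag{8}
$$
where $B'$ fits $\varphi_nx$ and $|B'|\le|B|$. Indeed, for small $\varepsilon$ the positive part either keeps or erases each perturbation, and sorting only moves the perturbations that remain. We call $B'$ the *image* of $B$. By monotonicity of $\varphi_n$, it increases with $B$.

Iterating (8) along $W$ defines sets $J^\pm_{m,n}$, $m\le n$, by
$$
\varphi_{m,n}\big((W_m\pm\varepsilon\mathbf 1)^+\big)=W_n\pm\varepsilon\mathbf 1_{J^\pm_{m,n}}\quad\text{for all small }\varepsilon>0. \tag{9}
$$
How small $\varepsilon$ must be depends on $m$, $n$ and the input. The sets $J^\pm_{m,n}$ decrease as $m\to-\infty$. Their limit $J_n^\pm$ is a function of $(\xi_j)_{j<n}$, and $J^\pm_{n+1}$ is the image of $J^\pm_n$. So $|J_n^\pm|$ is non-increasing, and hence equal to a non-random constant $r^\pm$.

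**Lemma 3.** *The following hold almost surely.*

*(i) For every $m$, $J^\pm_{m,n}=J^\pm_n$ for all large $n$.*

*(ii) If $r^\pm>0$, then no trajectory started from $(W_m\pm\varepsilon\mathbf 1)^+$ at time $m$, with $\varepsilon>0$, couples with $W$.*

*(iii) If $r^+=r^-=0$, then every trajectory couples with $W$, and the regime is unique.*

*Proof.* For (i), note that $\mathbb P\{J^\pm_{m,n}=J^\pm_n\}=\mathbb P\{J^\pm_{m-n,0}=J^\pm_0\}\to1$, and that equality persists once it holds. Part (ii) follows from (9) and monotonicity.

Assume $r^+=r^-=0$. By (i) and (9) there is a non-random $\varepsilon>0$ such that, with positive probability, all states $w$ with $\|w-W_0\|\le\varepsilon$ couple with $W$. By ergodicity, shifts of this event occur at arbitrarily late times. Since distances do not increase, every trajectory that ever comes within $\varepsilon$ of $W$ couples with it.

For $t\ge0$, the vectors $\varphi_{m,n}(W_m+t\mathbf 1)$ decrease as $m\to-\infty$ to a stationary trajectory. Its distance from $W_n$ in the maximum norm is non-increasing in $n$, so it is a constant $d(t)$. The function $d$ is $1$-Lipschitz, vanishes at $0$, and takes no value in $(0,\varepsilon)$. Hence $d\equiv0$.

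As in (5), it follows that $\varphi_{0,n}(W_0+t\mathbf 1)-W_n\to0$ a.s. Every initial state lies between $0$ and $W_0+t\mathbf 1$ for some integer $t$. So every trajectory approaches $W$, and then couples with it. In any regime $\mathbb P\{w_n=W_n\}$ does not depend on $n$, so it equals $1$. ∎

**Lemma 4.** *Both $r^+$ and $r^-$ are less than $\rho$.*

*Proof.* Write $J_n=J_n^\pm$. Apply Lemma 1(ii) to $W_n$ and $W_n\pm\varepsilon\mathbf 1_{J_n}$. It shows that the stationary sequence $\sum_{i\in J_n}W_{n,i}$ has increments $\sigma_n1\{1\in J_n\}-r^\pm\tau_n$. By the ergodic theorem,
$$
r^\pm a=\mathbb E\{\sigma_0;\ 1\in J_0\}\le b. \tag{10}
$$

Suppose that $r^\pm=\rho$, so that $1\le r^\pm<s$. Then $\sigma_n=0$ a.s. on $\{1\notin J_n\}$. The stationary sequence $S_n=\sum_{i\notin J_n}W_{n,i}$ therefore satisfies $S_{n+1}\le(S_n-\tau_n)^+$, and so it vanishes.

For the sign $-$, the sorted vector $W_n$ is positive on $J_n$ and zero elsewhere. For the sign $+$, the same is true of the sorted vector $W_n+\varepsilon\mathbf 1_{J_n}$. In both cases $1\notin J_n$, which contradicts (10). ∎

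*Proof of Theorem 3.* If $i\in J_0^-$, then $(\varphi_{m,0}0)_i<W_{0,i}$ for every $m$, by (9). If $i\notin J_0^-$, choose $m$ with $i\notin J^-_{m,0}$, and $\varepsilon$ as in (9). For all sufficiently negative $m'$ we have $\varphi_{m',m}0\ge(W_m-\varepsilon\mathbf 1)^+$, and so $(\varphi_{m',0}0)_i=W_{0,i}$. Together with Lemma 4, this proves the first claim. The second follows because $\mathbb P\{\varphi_{0,n}0=W_n\}=\mathbb P\{\varphi_{-n,0}0=W_0\}$.

Coupling implies (3). Conversely, let the input take values in a countable additive group $\Gamma$, and assume (3). Then $W_0\in\Gamma^s$ a.s. For each $w\in\Gamma^s$, (2) gives $\mathbb P\{\varphi_{-n,0}0=w\ne W_0\}\to0$. Hence $\mathbb P\{\varphi_{-n,0}0=w=W_0\}\to\mathbb P\{W_0=w\}$. Summing over $w$ gives $r^-=0$. ∎

## 4. The set of stationary regimes, proof of Theorem 1.

We begin with a stationary version of the Freudenthal–Hurewicz theorem [8] that a non-expansive map of a compact metric space onto itself is an isometry.

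**Lemma 5.** *Almost surely, $\varphi_n:K_n\to K_{n+1}$ is a Euclidean isometry.*

*Proof.* Fix $\varepsilon>0$. Let $N_n$ be the largest size of a subset of $K_n$ whose pairwise distances are all at least $\varepsilon$. Let $\Sigma_n$ be the largest sum of pairwise distances over such subsets of size $N_n$.

Any subset of $K_{n+1}$ can be lifted to $K_n$, and lifting does not decrease distances. So $N_n$ is non-increasing, hence constant. The same argument then shows that $\Sigma_n$ is constant.

Now lift an optimal subset of $K_{n+1}$. The lift has maximal size, so it is an $\varepsilon$-net in $K_n$. Since $\Sigma_n=\Sigma_{n+1}$, the map $\varphi_n$ preserves all distances within this net. It therefore changes distances in $K_n$ by at most $4\varepsilon$. Let $\varepsilon\to0$ along a sequence. ∎

*Proof of Theorem 1.* (i) Let $I_n$ be the set of coordinates that are not constant on $K_n$. By Lemma 5, both the positive part and the sorting in (1) preserve the distance between any two points of $K_n$.

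Let $i\in I_n$ and $w\in K_n$, and choose $w'\in K_n$ with $w'_i\ne w_i$. The positive part preserves this difference, so
$$
y_n(w)_i\ge0\qquad(i\in I_n,\ w\in K_n). \tag{11}
$$

Sorting strictly reduces the distance between two vectors that order some pair of coordinates in strictly opposite ways. Hence, for each $i,j$, one of the inequalities $y_n(w)_i^+\le y_n(w)_j^+$ and $y_n(w)_i^+\ge y_n(w)_j^+$ holds on all of $K_n$. So a single permutation $\pi_n$ sorts $y_n(w)^+$ for every $w\in K_n$; take the first such permutation in a fixed list. Together with (11), this gives
$$
\varphi_nw-\varphi_nw'=\pi_n(w-w')\qquad(w,w'\in K_n). \tag{12}
$$
In particular, $\pi_n$ carries $I_n$ onto $I_{n+1}$, and $r=|I_n|$ is a non-random constant.

Enumerate $I_0$ as $j_0(1),\dots,j_0(r)$, and transport this enumeration to all times by the $\pi_n$. By (12), the proper trajectories are the $W^c$ with $c$ in a compact set $\Pi\subset\mathbb R_+^r$ containing $0$.

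Conversely, suppose that $c\ge0$ and that $W_n^c$ is sorted for every $n$. By (11), $\pi_n(y_n(W_n^c)^+)=W^c_{n+1}$. So $W^c$ is a trajectory, and it is clearly proper. Therefore
$$
\Pi=\{c\ge0:\ W_n^c\in\mathbb S\text{ for all }n\}.
$$
Each of these conditions bounds one of $c_i$, $-c_i$ or $c_i-c_j$ by a non-negative constant. Hence $\Pi$ has the form (4), with $\lambda_i=\max_\Pi c_i>0$ and $\lambda_{ij}=\max_\Pi(c_i-c_j)$.

A shift of the input only permutes the coordinates of $\Pi$. By ergodicity, the enumeration can be chosen so that $\Pi$ is non-random.

If $c\in\Pi$, then $\varepsilon c\in\Pi$ for $0\le\varepsilon\le1$. Comparing $W^{\varepsilon c}$ with (9) gives $I_n\subset J^+_{m,n}$ for all $m$. So $r\le r^+<\rho$.

(ii) We use the standard reduction of a group extension to an ergodic one (see [16]), which is elementary for finite groups. Call an enumeration of $I_0$ a *frame* if it produces the polytope $\Pi$. The group $\bar G$ of all coordinate permutations preserving $\Pi$ acts freely and transitively on frames.

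Consider the space of pairs (input, frame), with the uniform law on frames. The shift of the input, combined with transport by $\pi_0$, preserves the measure on this space and commutes with $\bar G$. An invariant set contains an a.s. constant number of frames for each input. Choose an invariant set $\Lambda$ for which this number is positive and minimal. The shift is then ergodic on $\Lambda$.

Each $\bar G$-translate of $\Lambda$ either equals $\Lambda$ or is disjoint from it, up to null sets. Let $G$ be the stabiliser of $\Lambda$. For almost every input, the frames in $\Lambda$ form one $G$-orbit. Choose $j_0$ measurably in this orbit. Then $(\xi,W^{\gamma c})$ is a factor of the shift on $\Lambda$, so it is an ergodic regime. Different orbits give different regimes.

In an arbitrary ergodic regime, $w=W^c$ for a random $c\in\Pi$. The orbit $Gc$ is shift-invariant, and hence non-random. The regime is therefore absolutely continuous with respect to the ergodic regime constructed from that orbit. Both are stationary, so they coincide.

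(iii) By Lemma 2 there are $c(n)\in\Pi$ such that $\varepsilon_n=|\varphi_{0,n}w-W_n^{c(n)}|\to0$. For $m\ge n$ we have $|\varphi_{0,m}w-W_m^{c(n)}|\le\varepsilon_n$, so $|c(m)-c(n)|\le\varepsilon_m+\varepsilon_n$. The limit $c=\lim c(n)$ has the required property.

*The converse.* Call a *pattern* an ordering $i_1,\dots,i_r$ of $\{1,\dots,r\}$, together with numbers $x_1,\dots,x_r,\ell$, such that
$$
0\le x_{i_1}+c_{i_1}\le\dots\le x_{i_r}+c_{i_r}\le\ell \tag{13}
$$
for all $c\in\Pi$. Each inequality in (4) is one of the inequalities (13) for some pattern: put the relevant indices first, last or next to each other, and make all the other gaps equal to $\max\lambda_i$. Fix a finite family of patterns that contains all these inequalities, and let $T>2\max\ell+2$.

For $k\in\mathbb Z$, choose independently and uniformly a pattern from this family, with vector $x^k$, and a permutation $\gamma_k\in G$. At time $kT$ the following customers arrive, in this order:

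- one with service time $\ell$;
- for $i=i_1,\dots,i_r$, one with service time $T+x^{k+1}_{\gamma_k(i)}-x_i^k$.

At time $kT+T/2$ one more customer arrives. Its service time lies in $(0,1)$ and encodes the $k$th pattern and $\gamma_k$. With a uniformly placed origin, this input is stationary and ergodic, and its load lies in $(r,r+1)$.

Let $c\in\Pi$. Suppose that, just before time $kT$, one server is idle and the others, labelled $1,\dots,r$, have workloads $x_i^k+c_i$. By (13), the same description holds at time $(k+1)T$, once server $i$ is relabelled $\gamma_k(i)$. This gives an $r$-dimensional family of bounded trajectories.

By part (i), at most $r$ coordinates can vary. So every proper trajectory is obtained by constant shifts $c\in\mathbb R^r$ at these $r$ servers. The relabelled shifts must satisfy (13) at all times $kT$. Every pattern occurs together with every cumulative relabelling, so $c\in\Pi$. Finally, the labels are functions of the input, and the cumulative relabellings are i.i.d. uniform on $G$. Hence the frames obtained from the labels by $G$ form an ergodic set $\Lambda$ with stabiliser $G$. ∎

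## 5. Counterexamples, proof of Theorem 2.

The idea is to hide a critically loaded $q$-server queue inside a stable one. Take $q=1$, or, if $\rho>2$, take $q=2$.

Customers arrive at integer times and are grouped into rounds. Round $k$ has $N_k$ customers, where the $N_k$ are i.i.d. uniform on $\{N,N+1\}$ and $N>s$. Let $t_k$ be the arrival time of the last customer of round $k$. A round consists of the following customers, in this order:

- $N_k-s$ *fillers*, each with service time $\beta\in(0,s-q)$;
- $s-q$ *blockers*, where a blocker arriving at time $t$ has service time $t_k+\frac12-t$;
- $q$ *long* customers.

The randomness in the next two paragraphs is independent of $(N_k)$.

*The case $q=1$.* Fix $\zeta\notin\Gamma:=\mathbb Q+\beta\mathbb Q$. Let the $X_k$ be i.i.d. on $(0,\frac12)\cap(\zeta+\mathbb Q)$, with positive mass at every point of this set. The long customer has service time $N_{k+1}+X_{k+1}-X_k$.

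*The case $q=2$.* Fix an irrational $\alpha\in(0,\frac12)$, and put $\Gamma=\mathbb Q+\alpha\mathbb Q+\beta\mathbb Q$. Let the $\eta_k$ be i.i.d. uniform on $\{\alpha,\frac12\}$. The long customers have service times $N_{k+1}+\eta_k$ and $N_{k+1}-\eta_k$, in this order. Let $(X_k)$ be the stationary Markov chain on $[-\frac12,\frac12]$ with
$$
X_{k+1}=X_k-\eta_k\operatorname{sgn}X_k
$$
and with density proportional to $\mathbb P\{\eta>|x|\}$. This is a signed form of the classical absolute difference chain [12]. The density is invariant because, for an independent copy $\eta'$ of $\eta$ and a.e. $x>0$,
$$
\mathbb P\{\eta'>x+\eta\}+\mathbb P\{x<\eta<x+\eta'\}=\mathbb P\{\eta>x\}.
$$

The values $X_k$ are a.s. dense in $[-\frac12,\frac12]$. To see this, use the step $\frac12$ on one side of $0$ and the step $\alpha$ on the other. After a bounded number of steps, this rule acts as an irrational rotation of $[-\alpha,\frac12)$ or of $[-\frac12,\alpha)$. So each open subinterval is visited within a bounded number of steps with a probability that is bounded below uniformly in the starting point.

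In both cases, place the origin at a uniform position in a length-biased round. The input is then stationary and takes values in $\Gamma$. It is a function of the Markov chain that records the position in the round, the pair $(N_k,N_{k+1})$, and either $(X_k,X_{k+1})$ or $\eta_k$. This chain is irreducible, aperiodic and uniformly ergodic, and it is finite when $q=2$. The load is
$$
q+\frac{(N+\frac12-s)\beta+b_*}{N+\frac12},
$$
where $b_*$, the total work of the blockers in a round, does not depend on $N$. For large $N$, we can choose $\beta$ so that the load equals $\rho$.

We now exhibit a regime. Reserve $q$ *permanent* servers for the long customers, and give the fillers and blockers to the remaining servers. Let the first permanent server finish the work of the rounds before $k$ at time $t_k+X_k$. If $q=2$, let the second finish it at time $t_k-X_k$.

This schedule is FCFS. The non-permanent servers are idle at the start of each round. A filler or blocker finds at most $s-q-1$ of them busy, so it starts service at once. After the last blocker, all of them are busy until $t_k+\frac12$. The long customers therefore go to the permanent servers, in the order in which these become free. Their service times reproduce the description with $k+1$ in place of $k$.

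In this regime the workloads of the permanent servers are congruent to $X_0$ and, if $q=2$, to $-X_0$ modulo $\Gamma$. Almost surely they lie outside $\Gamma$ and differ from each other, while all the other workloads lie in $\Gamma$.

The regime is unique. A permanent server is never tied with another server, so each index sequence $j_n(i)$ of Theorem 1 either follows one permanent server or stays among the non-permanent ones. The latter contradicts (11) at time $t_k$, when those servers have workload $\frac12$. Hence any other proper trajectory differs from ours by a constant $c$ at each permanent server. For the first permanent server, membership in $\mathbb S$ at time $t_k$ requires
$$
0\le X_k+c\le\tfrac12\quad\text{whenever }X_k>0.
$$
By density, $c=0$. The second permanent server is treated in the same way, with $-X_k$ in place of $X_k$.

Our regime is therefore $W$, and $W_0\notin\Gamma^s$ a.s. But $\varphi_{0,n}0\in\Gamma^s$ for every $n$. This proves Theorem 2. ∎

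**Remark.** The waiting times alone also fail to converge in total variation, since in the stationary regime the last customer of round $k$ waits $|X_k|\notin\Gamma$.

The same construction shows that Theorem 4(b) is sharp. Take $q=1$ and a small $\delta>0$. Add independent uniform $[\delta,2\delta]$ amounts to the service times of all fillers and blockers. Only the long customers can then be rigid, so $\rho_0\le1$. Yet every shift $c\in[0,\delta]$ at the permanent server gives a regime.

## 6. An entropy argument.

Let $\mathcal F_n$ be the $\sigma$-field generated by $(\xi_j)_{j\ge n}$, and let $\mu$ be the conditional law of $W_0$ given the *future* $\mathcal F_0$. For $x,z\in\mathbb S$, write $x\prec z$ if $\varphi_{0,n}x\le\varphi_{0,n}z$ for all large $n$ but the two trajectories do not couple. This relation depends only on $(\xi_j)_{j\ge0}$. It is transitive and asymmetric. The main result of this section is the following.

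**Lemma 6.** *Almost surely, $(\mu\otimes\mu)\{(x,z):x\prec z\}=0$.*

We deduce it from a general fact about stationary sequences. The argument is in the spirit of the entropy criterion for triviality of the Poisson boundary [10] and of Ledrappier's invariance principle [13]. We write $H$ for conditional entropy and $\mathrm I$ for conditional mutual information. We use their standard properties [9]: the chain rule, monotonicity, continuity of $\mathrm I$ along increasing families of variables, and the fact that $\mathrm I=0$ means conditional independence. All $\sigma$-fields are completed.

**Lemma 7.** *Let $A_0$ be a function of the input with finitely many values, and let $A_n$ be its shift by $n$. If a random variable $Y$ is measurable with respect to $\mathcal F_0\vee\sigma(A_j,\,j\ge n)$ for every $n$, then $Y$ is $\mathcal F_0$-measurable.*

*Proof.* Write $A_m^n=(A_m,\dots,A_n)$, and similarly for $\xi$. The numbers
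$$
h_k=\mathrm I(\xi_{-1};A_k^\infty\mid\mathcal F_0)
$$
are non-increasing in $k$. By the chain rule and stationarity,
$$
\mathrm I(\xi_{-N}^{-1};A_n^\infty\mid\mathcal F_0)=h_n+\dots+h_{n+N-1}. \tag{14}
$$
On the other hand, for every $L$,
$$
\begin{aligned}
\mathrm I(\xi_{-N}^{-1};A_0^L\mid\mathcal F_0)
&=H(A_0^L\mid\mathcal F_0)-H(A_0^L\mid\mathcal F_{-N})\\
&\le H(A_0^{N+L}\mid\mathcal F_0)-H(A_N^{N+L}\mid\mathcal F_0)\\
&\le H(A_0^{N-1}\mid\mathcal F_0)\le\sum_{k=0}^{N-1}H(A_0\mid\mathcal F_{-k}).
\end{aligned}
$$
The last sum is $o(N)$, because $H(A_0\mid\mathcal F_{-k})\to0$ by martingale convergence. Let $L\to\infty$ and compare with (14) for $n=0$. This gives $h_k\to0$.

By (14) and the assumption on $Y$, we have $\mathrm I(\xi_{-N}^{-1};Y\mid\mathcal F_0)\le Nh_n$ for every $n$. So this information is zero. For bounded measurable $f$ it follows that $\mathbb E(f(Y)\mid\mathcal F_{-N})=\mathbb E(f(Y)\mid\mathcal F_0)$. The left side tends to $f(Y)$ as $N\to\infty$. ∎

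*Proof of Lemma 6.* Let $A_n$ record which coordinates of $y_n(W_n)$ are negative and which permutation sorts $y_n(W_n)^+$, with ties broken by index. Put $Y=\mu\{x:x\prec W_0\}$.

Fix $n\ge0$. Take two copies of the input that are conditionally independent given $\mathcal F_0\vee\sigma(A_j,\,j\ge n)$, and let $W$ and $\widetilde W$ be their minimal trajectories. From time $n$ on, each step only permutes the coordinates of $W_j-\widetilde W_j$ and replaces some of them by zero. So this difference takes finitely many values. By (5) it tends to zero, since both trajectories approach $\varphi_{0,j}0$. Hence $W$ and $\widetilde W$ couple, and the two copies have the same value of $Y$.

Thus $Y$ is measurable with respect to the conditioning $\sigma$-field, for every $n$. By Lemma 7 it is $\mathcal F_0$-measurable. In other words, for almost every future there is a number $p$ such that $\mu\{x:x\prec z\}=p$ for $\mu$-a.e. $z$.

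Fix such a future, and draw $X_1,X_2,X_3$ independently from $\mu$. Each of the events
$$
\{X_1\prec X_2\prec X_3\},\qquad\{X_2\prec X_1\prec X_3\},\qquad\{X_1\prec X_3,\ X_2\prec X_3\}
$$
has probability $p^2$. The first two are disjoint and are contained in the third. So $p=0$. ∎

## 7. Uniqueness and coupling, proof of Theorem 4.

By Lemma 3(iii), it suffices to show that $r^+=r^-=0$. In case (c) this follows from Lemma 4. In the other two cases we modify finitely many components of the input.

Call a pair $(\xi',\xi'')$ of random inputs on a common probability space *$L$-admissible* if:

- the law of each is absolutely continuous with respect to the law of $\xi$;
- $\xi'_j=\xi''_j$ unless $0\le j<L$;
- $\sigma'_j\le\sigma''_j$ and $\tau'_j\ge\tau''_j$ for all $j$.

Every almost sure property of $\xi$ holds for both members of such a pair. Admissibility is preserved when $L$ is increased, and when we condition on an event of positive probability. Resampling one component from its conditional law given the others preserves the law of $\xi$, so it preserves absolute continuity.

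For an admissible pair, put
$$
x_n=W_n(\xi'),\qquad z_n=W_n(\xi''),\qquad M_n^+=J_n^+(\xi'),\qquad M_n^-=J_n^-(\xi''),
$$
$$
Z_n^\pm=\{i\in M_n^\pm:\ x_{n,i}=z_{n,i}\}.
$$
By monotonicity, $x_n\le z_n$.

**Lemma 8.** *Suppose that some $L$-admissible pair has $Z_n^+=Z_n^-=\emptyset$ for all $n\ge L$, a.s. Then $r^+=r^-=0$.*

*Proof.* For $n\ge L$ and small $\varepsilon$ we have $x_n+2\varepsilon\mathbf 1_{M_n^+}\le z_n-2\varepsilon\mathbf 1_{M_n^-}$. By Lemma 3(i) and (9), there are therefore a.s. $n$ and $\varepsilon>0$ such that
$$
\varphi_{L,n}(x_L+2\varepsilon\mathbf 1)\le\varphi_{L,n}\big((z_L-2\varepsilon\mathbf 1)^+\big). \tag{15}
$$
Here the maps are those of the common future of $\xi'$ and $\xi''$.

Let $\mu_L$ be the conditional law of $W_L$ given $\mathcal F_L$, evaluated at this future, and define $\prec$ from time $L$. The following hold a.s.

- Both $x_L$ and $z_L$ lie in the support of $\mu_L$.
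- For $\mu_L\otimes\mu_L$-a.e. $(x,z)$, the relation $x\prec z$ fails. This is Lemma 6.
- If $r^\pm>0$, then for $\mu_L$-a.e. $w$ the states $w$ and $(w\pm\delta\mathbf 1)^+$ do not couple for any $\delta>0$. This is Lemma 3(ii).

So we can choose $x$ and $z$ outside these exceptional sets with $\|x-x_L\|<\varepsilon$ and $\|z-z_L\|<\varepsilon$. By (15),
$$
\varphi_{L,n}x\le\varphi_{L,n}(x+\varepsilon\mathbf 1)\le\varphi_{L,n}\big((z-\varepsilon\mathbf 1)^+\big)\le\varphi_{L,n}z.
$$
Since $x\prec z$ fails, the two outer trajectories couple. Hence all four couple, and the third property forces $r^+=r^-=0$. ∎

*Proof of Theorem 4(a).* Let $\xi''=\xi$, and obtain $\xi'$ by resampling $\tau_0$. By assumption, $\tau'_0>\tau''_0$ with positive probability; condition on this event. For $2\varepsilon\le\tau'_0-\tau''_0$, the one-step maps of the two inputs satisfy
$$
\varphi'_0(W_0+\varepsilon\mathbf 1)\le\varphi''_0\big((W_0-\varepsilon\mathbf 1)^+\big).
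$$
By monotonicity and (9), $x_n+\varepsilon\mathbf 1_{M_n^+}\le z_n-\varepsilon\mathbf 1_{M_n^-}$ for each $n\ge1$ and small $\varepsilon$. Lemma 8 applies with $L=1$. ∎

A service time acts on only one server, so case (b) needs several modifications. The next lemma finds customers at which to make them.

**Lemma 9.** *Let $\rho_0<1$, and let $E_n$ be events determined by $(\xi_j)_{j<n}$. Let $C_n=\{\nu_n[0,\sigma_n)>0\}$. Then $E_n\cap C_n$ occurs infinitely often, a.s. on the event*
$$
\liminf_{N\to\infty}\frac1N\sum_{0\le n<N}\sigma_n1_{E_n}\ge a. \tag{16}
$$
*The same holds for $C_n=\{\nu_n(\sigma_n,\infty)>0\}$.*

*Proof.* Put $p_n=\mathbb P\{C_n\mid\xi_j,\,j<n\}$. The event $\{p_0=0\}$ is determined by components other than $\sigma_0$. On this event $\sigma_0$ is a.s. the lower (respectively, upper) end of the support of $\nu_0$, so customer $0$ is rigid. Since $\rho_0<1$, there is $\delta>0$ such that
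$$
\mathbb E\{\sigma_0;\ p_0<\delta\text{ or }\sigma_0>1/\delta\}<a.
$$
By the ergodic theorem, (16) then implies $\liminf N^{-1}\sum_{n<N}1_{E_n}p_n>0$.

It remains to show that $N^{-1}\sum_{n<N}1_{E_n}(1_{C_n}-p_n)\to0$ a.s. Suppose first that $C_0$ is determined by $(\xi_j)_{j<K}$ for some $K\ge1$. Then, along each residue class modulo $K$, the summands are bounded martingale differences, and the claim follows. In general, approximate $C_0$ by such an event to within probability $\epsilon$. By the ergodic theorem, this changes the upper limit of the absolute value of the averages by at most $2\epsilon$. ∎

*Proof of Theorem 4(b).* Let $y_n'$ and $y_n''$ be the maps $y_n$ for the two members of an admissible pair. For small $\varepsilon$, Lemma 1(i) gives
$$
\varepsilon|Z_{n+1}^+|=\Delta\big(x_{n+1}+\varepsilon\mathbf 1_{M_{n+1}^+},\,z_{n+1}\big)
\le\Delta\big(y'_n(x_n+\varepsilon\mathbf 1_{M_n^+}),\,y''_n(z_n)\big)\le\varepsilon|Z_n^+|. \tag{17}
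$$
The last inequality is strict if $1\in Z_n^+$ and $\sigma'_n<\sigma''_n$. Comparing $x_n$ with $z_n-\varepsilon\mathbf 1_{M_n^-}$ gives the same two statements for $Z_n^-$.

Among all $L$ and all $L$-admissible pairs, take the least value of $|Z_L^+|+|Z_L^-|$ that has positive probability. After conditioning, we may assume that this value is attained a.s., and that the sets $Z_L^+$, $Z_L^-$ and
$$
B=\{i:x_{L,i}<z_{L,i}\}
$$
are non-random. By (17) and minimality, both $|Z_n^+|$ and $|Z_n^-|$ are a.s. constant for $n\ge L$. If both vanish, Lemma 8 finishes the proof. Suppose instead that $Z_L^+\ne\emptyset$.

We first show that $Z_n^+$ is determined by $(\xi'_j)_{j<n}$ for $n\ge L$. The set $B$ fits $x_L$ for the sign $+$, because $z_L$ is sorted. Let $B_n$ be its successive images along $x$. For small $\varepsilon$ we have $x_n+\varepsilon\mathbf 1_{B_n}\le z_n$, so $Z_n^+\subset M_n^+\setminus B_n$. On the other hand, Lemma 1(i), applied to $x_n+\varepsilon\mathbf 1_{M_n^+}$ and $x_n+\varepsilon\mathbf 1_{B_n}$, gives
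$$
|M_n^+\setminus B_n|\le|M_L^+\setminus B|=|Z_L^+|=|Z_n^+|.
$$
Hence $Z_n^+=M_n^+\setminus B_n$, which is a function of $(\xi'_j)_{j<n}$.

Next, Lemma 1(ii) shows that, for $n\ge L$, the non-negative sequence $\sum_{i\in Z_n^+}x_{n,i}$ has increments $\sigma'_n1\{1\in Z_n^+\}-|Z_L^+|\tau'_n$. So $\xi'$ satisfies (16) with $E_n=\{1\in Z_n^+\}$, $n\ge L$.

By Lemma 9 there is $n\ge L$ such that, with positive probability, $1\in Z_n^+$ and resampling $\sigma'_n$ makes it smaller. Resample it, and condition on this event. The resulting pair is $(n+1)$-admissible, and its sets $Z_j^\pm$ for $j\le n$ are unchanged. By (17), $|Z_{n+1}^+|<|Z_n^+|$ and $|Z_{n+1}^-|\le|Z_n^-|$. This contradicts minimality.

The case $Z_L^-\ne\emptyset$ is symmetric. The set $B$ fits $z_L$ for the sign $-$, and its images along $z$ show that $Z_n^-$ is determined by $(\xi''_j)_{j<n}$. The second part of Lemma 9 then allows us to increase $\sigma''_n$ at a time when $1\in Z_n^-$, which again contradicts minimality. ∎

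## 8. Other monotone recursions.

The proof of Theorem 4(a) uses little about the FCFS queue. Let $(\sigma_n,\tau_n)$ be stationary and ergodic, with $\sigma_n$ now taking values in any Polish space. Consider on $\mathbb R_+^s$ the recursion
$$
\varphi_nw=\big(f(w,\sigma_n)-\tau_n\mathbf 1\big)^+. \tag{18}
$$
Assume that $f(\cdot,\sigma)$ is given by one of finitely many formulas, selected measurably by $\sigma$. Each formula expresses every coordinate through finitely many minima and maxima of terms of the form $w_i+h(\sigma)$ or $h(\sigma)$, with $h$ real and measurable. This class includes fork–join systems, least-work routing among a subset of the servers, and FCFS queues whose customers need several servers at once.

**Theorem 5.** *Suppose that the limit (2) for the recursion (18) is a.s. finite, and that condition (a) of Theorem 4 holds. Then the stationary regime is unique and, a.s., every trajectory couples with it.*

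*Proof.* The maps (18) are monotone and non-expansive in the maximum norm, so (5) holds. They also satisfy (8), although possibly with $|B'|>|B|$. The image of the empty set is empty. Hence the sets $J_n^\pm$ are either a.s. all empty or a.s. all non-empty. Read these two cases as $r^\pm=0$ and $r^\pm>0$. The proof of Lemma 3 is then unchanged.

In Lemma 6, let $A_n$ record the formula in use and, for each coordinate of $\varphi_nW_n$, either the term that attains it or the fact that it is truncated to zero. If two trajectories have the same record at a step, then each coordinate of their new difference is zero or equals a coordinate of their old difference. So the difference again takes finitely many values, and Lemma 6 holds. The proofs of Lemma 8 and Theorem 4(a) now apply without change. ∎
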